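# Exact forgetting in finitely dependent colourings of the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holroyd, Hutchcroft and Levy conjectured that no stationary 1-dependent 4-colouring or 2-dependent 3-colouring of ℤ is a finitary factor of an i.i.d. process with finite mean coding radius. We disprove both cases: the Holroyd–Liggett colourings have codings with exponential tails. For every other feasible dependence range and number of colours, we improve the best known tail from exponential to a tower function, which is optimal. We also answer a question of the same authors by constructing a Markov chain on a compact metric space that moves by distance 1 at every step and reaches equilibrium exactly in a fixed number of steps.

## 1. Introduction

A *q-colouring* is a stationary process $(X_i)_{i\in\mathbb Z}$ with values in $\{1,\dots,q\}$ such that $X_i\ne X_{i+1}$ almost surely. It is *k-dependent* if $(X_i)_{i<0}$ and $(X_i)_{i\ge k}$ are independent.

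A process is *ffiid* if it is a translation-equivariant function of an i.i.d. sequence, with $X_0$ determined by the inputs within an almost surely finite distance $R$, the *coding radius*. The coding has *exponential tails* if $\Pr(R>r)\le Ce^{-cr}$. It has *tower tails* if $\Pr(R>r)\le 1/\mathrm{tower}(cr)$, where $\mathrm{tower}(r)$ is the $\lfloor r\rfloor$-fold iterated exponential of 1.

### Previous results

Holroyd and Liggett [HL] constructed a 1-dependent 4-colouring and a 2-dependent 3-colouring. Together with an impossibility result of Schramm [HSW], this shows that a $k$-dependent $q$-colouring exists exactly when $qk\ge2(k+1)$. The two cases of equality, $(k,q)=(1,4)$ and $(2,3)$, are called *critical*.

- **Critical cases.** Holroyd [H] coded the 4-colouring with a power-law tail and infinite mean radius. Spinka [S] proved that all stationary finitely dependent processes are ffiid, but his construction does not give a finite mean. Holroyd, Hutchcroft and Levy [HHL], following [H], conjectured that *no* colouring with critical parameters has a coding with finite mean radius.
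- **Noncritical cases.** For $qk>2(k+1)$, [HHL] constructed the *Mallows colourings* and coded them with exponential tails. To my knowledge this is the best previous bound for any finitely dependent colouring. The general lower bound, for every ffiid colouring, is $\Pr(R>r)\ge1/\mathrm{tower}(Cr)$ [HSW, Theorem 1].
- **Perfect mixing.** The introduction of [HHL] asks whether a Markov chain on a compact metric space can move by at least $\varepsilon>0$ at every step and be exactly stationary after a fixed number of steps, from any initial state. They rule out reversible chains and give a noncompact example.

### New results

**Theorem 1.** The Holroyd–Liggett 1-dependent 4-colouring and 2-dependent 3-colouring are ffiid with exponential tails. Each is a function of an ergodic countable-state Markov chain with exponential return times. In particular, the conjecture above is false in both cases.

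**Theorem 2.** Whenever $qk>2(k+1)$, the $k$-dependent Mallows $q$-colouring is ffiid with tower tails. This is optimal up to the constant inside the tower.

**Theorem 3.** For every sufficiently large $q$ there is a Feller Markov chain on a countable compact metric space such that:

1. every step moves by distance 1;
2. from every initial state, the law at time $2q+8$ is exactly stationary;
3. the 1-dependent Mallows $q$-colouring is a function of the stationary chain.

### Outline and a parallel

Leskelä and Varpanen [LV] build the equilibrium of the juggler's exclusion process as a *noncolliding union* of geometric variables. By memorylessness, a configuration conditioned to avoid zero is a shifted copy of itself [LV, Lemma 3.3]. They deduce that the system forgets its initial state *exactly* once the initial particles have been replaced [LV, Theorem 3.7].

Our colourings show a similar exact forgetting. In the critical case, inserting geometric numbers of noncolliding letters preserves the equilibrium and can erase all trace of $k$ consecutive old letters. This gives an exact regeneration (Section 3).

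In the noncritical case, the colouring is defined by the noncolliding union itself. Memorylessness replaces that union by i.i.d. geometric labels (Section 5), and a similar shift argument controls stretches without a zero label (Lemma 7). A splitting lemma (Section 4) then turns approximate forgetting into exact forgetting.

## 2. Preliminaries

A word is *proper* if adjacent letters differ. A *path with $n$ steps* is a proper word $x_0\cdots x_n$. If the path $y$ starts where $x$ ends, then $x\cdot y$ is their concatenation with the common letter written once.

Put $[n]=1+t+\dots+t^{n-1}$. Given $qk\ge2(k+1)$, let $t\in(0,1]$ solve
$$qt[k]=(1+t)[k+1].$$
Then $t=1$ exactly in the critical cases. For a word $x$ with $n$ letters, let $\hat x_i$ be $x$ with its $i$th letter deleted. Define $W(\emptyset)=1$ and
$$W(x)=\mathbf 1[x\text{ proper}]\sum_{i=1}^n\frac{t^{i-1}}{[n]}\,W(\hat x_i).\tag{1}$$

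We use three published results.

**(F1)** [HL for $t=1$; HHL for $t<1$.] The sum of $W$ over all words with $n$ letters is
$$Z_n=\prod_{j=1}^n\Big(q-(1+t)\frac{[j-1]}{[j]}\Big).$$
The numbers $P(x)=W(x)/Z_n$ are the cylinder probabilities of a stationary $k$-dependent $q$-colouring. These are the colourings in Theorems 1–3. Their laws are reflection invariant, so the orientation chosen in (1) is immaterial.

**(F2)** [AS, Theorem 1.] A stationary irreducible aperiodic countable-state Markov chain whose return times have exponential tails is ffiid with exponential tails.

**(F3)** [HSW, Theorem 3(i) and the lemma on block factors.] For every $m\ge2$ there is a random subset of ℤ, ffiid with tower tails, in which consecutive elements differ by $m$ or $m+1$. A bounded-range equivariant function of a process that is ffiid with tower tails is again ffiid with tower tails.

## 3. The critical colourings: proof of Theorem 1

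Here $t=1$.

### Insertion preserves the law

A proper word with $n\ge1$ letters admits $(n-1)(q-2)+2(q-1)$ insertions of one letter that keep it proper. By (1), a uniformly chosen insertion turns a $P$-distributed word with $n$ letters into a $P$-distributed word with $n+1$ letters. This is the insertion process of [HL].

Perform each available insertion at rate $1/(q-2)$, for time $\log2$. The total rate depends only on the length, so the length process is independent of the jump chain. Hence:

> **(I)** If the initial word has a fixed length and law $P$, then the final word, conditioned on its length, has law $P$.

Each interior gap splits at rate 1. Thus each original step becomes a path whose number of steps is geometric with mean 2. These numbers are independent of one another and of the original colours. The overhangs grown beyond the two original ends have finite mean length, which does not depend on the initial word.

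### Insertion can erase $k$ letters

For a path $y$ with $k+1$ steps, let $K(y,\cdot)$ be the law of the path grown from $y$ between its endpoints.

For all colours $a,b$ there is a path $z(a,b)$ that can be grown from *every* $(k+1)$-step path from $a$ to $b$. By colour symmetry, the table covers all cases. Each arrow deletes one interior letter and leaves a proper word.

| $(k,q)$ | $(a,b)$ | $z(a,b)$ | Reductions |
|---|---|---|---|
| (2,3) | (1,1) | 12321 | → 1231; → 1321 |
| (2,3) | (1,2) | 132132 | → 12132 → 1212; → 12132 → 1232; → 13212 → 1312 |
| (1,4) | (1,1) | 12341 | → 1231 → 121; → 1231 → 131; → 1341 → 141 |
| (1,4) | (1,2) | 1342 | → 132; → 142 |

Let $\delta>0$ be half the minimum of $K(y,z(a,b))$ over all $a,b$ and all $(k+1)$-step paths $y$ from $a$ to $b$. Then
$$K(y,\cdot)=\delta\,\mathbf 1_{z(a,b)}+(1-\delta)K'(y,\cdot),\tag{2}$$
where $K'$ is a probability kernel with the same support as $K$, and $K'\le2K$.

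Take the colouring $(X_i)_{i\ge0}$ and divide it into blocks $[(k+1)j,(k+1)(j+1)]$, $j\ge0$. Declare each block *erased* with probability $\delta$, independently of everything else. Replace an erased block with end colours $a,b$ by $z(a,b)$, and apply $K'$ independently to each other block. Call the resulting infinite path $Y$. By (2), $Y$ has the law obtained by applying $K$ to every block.

The construction never reads the $k$ interior letters of an erased block. Removing these letters cuts $X$ into segments, each made of an independent geometric number of unerased blocks. A segment with no blocks is a single letter. Given the set of erased blocks, $k$-dependence makes the segments independent, each with law $P$. Therefore
$$Y=C_1\cdot z(C_1^+,C_2^-)\cdot C_2\cdot z(C_2^+,C_3^-)\cdot C_3\cdots,\tag{3}$$
where the paths $C_j$ are **i.i.d.**, and $C^-,C^+$ denote the first and last letters of $C$. The length of $C_j$ has exponential tails, since it is a geometric sum of lengths with uniformly exponential tails.

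### The Markov chain

Take as states the triples $(a,C,i)$, where $a$ is a colour, $C$ is a possible value of $C_1$, and $i\ge1$ is at most the number of steps of $z(a,C^-)\cdot C$. The colour of the state is the letter reached after $i$ steps of that path.

The chain increases $i$ until the path ends. It then moves to $(C^+,C',1)$, where $C'$ is a fresh copy of $C_1$. By (3), its colour process is $Y$ without the initial segment.

Every one-letter path is a possible value of $C_1$. Drawing the one-letter path 1 twice in succession brings the chain to the state $s_0=(1,1,4)$. Every state $(a,C,i)$ can be reached from $s_0$ by drawing $a$ and then $C$. So the chain is irreducible.

The number of draws needed to return to $s_0$ has exponential tails, and so do the lengths drawn. Hence the return time has exponential tails.

Finally, $C_1$ can be a path from 1 to 1 with either $k+1$ or $k+2$ steps: use one unerased block, with no insertion or with one. Thus $s_0$ lies on closed walks whose lengths differ by 1, and the chain is aperiodic.

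### Identifying the law

Let $P^*$ be the law of the colour process of the stationary chain, and fix a word $u$. Let $L_N$ be the number of steps in the part of $Y$ grown from the first $N$ blocks. Let $F_N$ be the number of occurrences of $u$ in that part.

We have $L_N/N\to2(k+1)$ almost surely and in $L^1$. The ergodic theorem for the chain gives $F_N/L_N\to P^*(u)$ almost surely. Since $F_N\le L_N+1$,
$$\mathbb EF_N/N\longrightarrow2(k+1)P^*(u).$$

On the other hand, restoring the two overhangs changes the expected count by $O(1)$. So (I) gives
$$\mathbb EF_N=2(k+1)N\,P(u)+O(1).$$
Hence $P^*=P$, and Theorem 1 follows from (F2). ∎

## 4. A splitting lemma

We use linear representations of colourings, as in Schramm's argument presented in [HL]. A *realisation* of $P$ consists of real Hilbert spaces $H_a$ indexed by the colours, bounded operators $T_{ab}:H_b\to H_a$ for $a\ne b$, vectors $h_a\in H_a$, and functionals $\nu_a\in H_a^*$, such that for every path $x=x_0\cdots x_n$,
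$$P(x)=\nu_{x_0}T_xh_{x_n},\qquad T_x=T_{x_0x_1}\cdots T_{x_{n-1}x_n}.$$

We omit colour subscripts when they are clear. All paths have $P(x)>0$, so we may put
$$\alpha_x=\frac{\nu T_x}{\nu T_xh},\qquad \beta_x=\frac{T_xh}{\nu T_xh},\qquad D_x=\frac{T_x}{\nu T_xh}-\beta_x\alpha_x.$$
Here $\beta\alpha$ is a rank-one operator, whereas $\alpha\beta$ is a scalar.

Call the realisation *$n$-splitting* if there are $A,B>0$ and $c\in(0,1]$ such that all paths $x,y$ with $n$ or $n+1$ steps satisfy
$$\|\alpha_x\|\le A,\qquad\|\beta_x\|\le B,\qquad\alpha_x\beta_y\ge cAB,\qquad\|D_x\|_1<c^2AB/9.\tag{4}$$
The third condition is required only when $x\cdot y$ is defined, and $\|\cdot\|_1$ is the trace norm.

**Lemma 4.** If $P$ has an $n$-splitting realisation, then it has a realisation satisfying
$$\sum_{b\ne a}T_{ab}h_b=h_a,\qquad\sum_{\substack{x\text{ from }a\text{ to }b\\ m\text{ steps}}}T_x=h_a\nu_b\quad(m\ge k+1),\tag{5}$$
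together with a countable set of *atoms* $\xi$. Each atom has a path $x(\xi)$ with $n$ or $n+1$ steps, a mass $m_\xi>0$, a functional $\alpha_\xi$ and a vector $\beta_\xi$. The functionals and vectors are uniformly bounded, and:

- **(A1)** $\alpha_\xi h=\nu\beta_\xi=1$.
- **(A2)** $\alpha_\xi\beta_\eta\ge0$ whenever $x(\xi)\cdot x(\eta)$ is defined.
- **(A3)** $T_x=\sum_{x(\xi)=x}m_\xi\beta_\xi\alpha_\xi$ and $\sum_{x(\xi)=x}m_\xi=P(x)$, for each $x$ with $n$ or $n+1$ steps.
- **(A4)** The atoms with path $x$ can be listed as $(x,0)$ and a finite or infinite sequence $(x,i,\pm)$, $i\ge1$. In the infinite case, $\alpha_{(x,i,\pm)}\to\alpha_{(x,0)}$ in norm.

*Proof.* Let $E_a$ be the closed span of the vectors $T_yh$, over paths $y$ starting at $a$. Let $E_a^0\subset E_a$ consist of the vectors annihilated by $\nu T_x$ for every path $x$ ending at $a$.

The operators $T_{ab}$ and $D_x$ respect both families of subspaces, and $\nu$ and $\alpha_x$ vanish on the smaller ones. So we may replace $H_a$ by $E_a/E_a^0$. Norms and trace norms do not increase, so (4) persists.

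In the quotient it suffices to test identities against $\nu T_x$ on the left and $T_yh$ on the right. The identities (5) then become consistency and $k$-dependence of $P$.

Take a singular value decomposition $D_x=\sum_is_iv_iu_i$, with $s_i>0$, orthonormal vectors $v_i$ and orthonormal functionals $u_i$. Since $D_xh=0$ and $\nu D_x=0$, we have $u_ih=\nu v_i=0$.

Choose $\varepsilon_i\in(0,c/3]$, tending to zero if there are infinitely many terms, such that
$$\sum_ip_i<1,\qquad\text{where }p_i=\frac{s_i}{\varepsilon_i^2AB}.$$
The strict inequality in (4) allows this: use $c/3$ for a long initial segment, and let the rest tend to zero sufficiently slowly.

Give the atom $(x,i,\pm)$ mass $P(x)p_i/2$ and set
$$\alpha_{(x,i,\pm)}=\alpha_x\pm\varepsilon_iAu_i,\qquad\beta_{(x,i,\pm)}=\beta_x\pm\varepsilon_iBv_i.$$
Give $(x,0)$ the mass $P(x)(1-\sum p_i)$, the functional $\alpha_x$ and the vector $\beta_x$.

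Properties (A1) and (A4) are immediate. In (A3) the cross terms cancel between the two signs, leaving $P(x)(\beta_x\alpha_x+D_x)=T_x$. Finally,
$$\alpha_\xi\beta_\eta\ge AB\big(c-2c/3-c^2/9\big)\ge0.\qquad∎$$

The $\pm$ device is the familiar one used to show that small perturbations of a full-rank product state are separable.

## 5. Geometric labels

From now on $t<1$. A *geometric* variable takes the value $j\ge0$ with probability $(1-t)t^j$.

Let $g_1,g_2,\dots$ be independent geometric variables. At step $j$, delete the $(g_j+1)$th smallest positive integer not yet deleted. Up to a shift by one, the deleted sets are the noncolliding unions of [LV]. The resulting order is also the $q$-shuffle of [GO].

Among $m$ surviving sites of $\{1,\dots,n\}$, the next one deleted is the $i$th with probability $t^{i-1}/[m]$. Given a deletion order, let $G$ be the graph joining $i<j$ when all sites strictly between them are deleted before both. By (1), $W(x)$ is the probability that $x$ properly colours $G$.

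**Lemma 5.** Let $\ell_1,\dots,\ell_n$ be independent geometric variables. Then $G$ has the same law as the graph $G(\ell)$ that joins $i<j$ when
$$\ell_r>\ell_i\ \text{ and }\ \ell_r\ge\ell_j\qquad\text{for all }i<r<j.\tag{6}$$

*Proof.* The graph $G(\ell)$ arises from deleting sites in decreasing order of label, with ties broken from left to right.

For any order, the graph is determined by the Cartesian tree. This is the tree whose root is the last deleted site, with subtrees defined recursively on the two sides. It therefore suffices to compare the laws of the two trees.

The noncolliding order has probability proportional to $t^{\mathrm{inv}}$, where $\mathrm{inv}$ counts the pairs $i<j$ with $j$ deleted first. So its root is $r$ with probability $t^{n-r}/[n]$. Given the root, the orders on the two sides are independent and of the same type, because inversions between the sides depend only on their interleaving.

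For the labels, the root is the rightmost minimum. It equals $r$ with probability
$$\sum_{j\ge0}t^{j(r-1)}(1-t)t^j\,t^{(j+1)(n-r)}=\frac{t^{n-r}}{[n]}.$$
Given $r$ and $\ell_r=j$, subtract $j$ from the labels on the left and $j+1$ from those on the right. By memorylessness the results are again independent geometric variables. Induction completes the proof. ∎

### Transfer operators

Read a labelled word from left to right. Let $f_m$ be the colour of the last site read whose label is at most $m$, with $f_m=0$ if there is none. If the latest label is $d$, we record the *state* $f=(f_0,\dots,f_d)$, of *height* $d$, with the convention $f_m=f_d$ for $m>d$.

Let $\Omega_a$ be the set of all finite sequences in $\{0,\dots,q\}$ ending in $a$, and let $\Omega=\bigcup_{a=1}^q\Omega_a$. Each $\Omega_a$ has $(q+1)^d$ states of height $d$. The initial state is $o=(0)$.

By (6), a new site with label $\ell$ is joined to an earlier site $i$ exactly when $i$ is the last site with label at most $m$, for some $m\ge\max(\ell-1,0)$. Accordingly, for each colour $b$ define
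$$(Q_b\varphi)(f)=\sum_{\ell\ge0}(1-t)t^\ell\,\mathbf 1\big[f_m\ne b\text{ for all }m\ge\max(\ell-1,0)\big]\,\varphi(f_0,\dots,f_{\ell-1},b).$$

Write $Q_y=Q_{y_1}\cdots Q_{y_n}$ and $Q=\sum_bQ_b$, and regard these operators also as kernels. A label sequence allowed from $f$ is allowed from $o$. So Lemma 5 gives
$$Q_y1(f)\le Q_y1(o)=W(y).\tag{7}$$

Put $\Lambda=q-1-t$. By (F1),
$$\frac{Z_N}{Z_{N-1}}=\Lambda+\frac{(1+t)t^{N-1}}{[N]},$$
so $Z_N/\Lambda^N$ increases to a finite limit $\gamma$. Along a subsequence, take pointwise limits
$$\nu=\lim\Lambda^{-N}Q^N(o,\cdot),\qquad h=\lim Q^N1/Z_N.$$

By (7), $0\le h\le1$. Each approximating measure gives mass at most $\gamma t^d/\Lambda$ to the states of height $d$ in $\Omega_a$. The measures therefore converge in $\ell^1$. Using colour symmetry,
$$\nu(\Omega_a)=\gamma/q,\qquad\nu\{f\in\Omega_a\text{ of height }d\}\le\gamma t^d/\Lambda.\tag{8}$$

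Let $\nu_a,h_a$ be the restrictions to $\Omega_a$. For a path $x=x_0\cdots x_n$, sum $P(uxv)$ over all words $u$ with $N-1$ letters and $v$ with $N$ letters, and let $N\to\infty$ along the subsequence. Since $\Lambda^NZ_N/Z_{2N+n}\to\Lambda^{-n}$, we obtain
$$P(x)=\Lambda^{-n}\,\nu_{x_0}Q_{x_1}\cdots Q_{x_n}h_{x_n}.\tag{9}$$

Let $Q_{ab}$ be $Q_b$ viewed as a map from functions on $\Omega_b$ to functions on $\Omega_a$. By (9), $T_{ab}=Q_{ab}/\Lambda$ gives a realisation for any choice of Hilbert norms in which $Q_{ab}$, $h_a$ and $\nu_a$ are bounded. Sections 6 and 7 use two different choices.

## 6. Tower tails: proof of Theorem 2

**Proposition 6.** Each Mallows colouring has a realisation that is $n$-splitting for all large $n$.

*Proof of Theorem 2, assuming Proposition 6.* Fix such an $n\ge k+1$ and apply Lemma 4. By (F3), take a set of *markers* with gaps $2n$ or $2n+1$ that is ffiid with tower tails.

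At each marker $i$, independently draw an atom $\xi_i$ with $n$ steps, according to the masses $m_\xi$. These masses sum to 1 by (A3). Colour $[i,i+n]$ by $x(\xi_i)$.

For consecutive markers $i<j$, colour $[i+n,j]$ by a path $y$ with the two prescribed end colours, chosen with probability
$$\alpha_{\xi_i}T_y\beta_{\xi_j}.$$
Since $y$ has $n$ or $n+1$ steps, these numbers are nonnegative by (A2) and (A3). They sum to 1 by (5) and (A1).

Condition on the markers, and consider a path $x^1\cdot y^1\cdot x^2\cdots y^{r-1}\cdot x^r$ covering $r$ consecutive atoms. Its probability is
$$\sum_{x(\xi_1)=x^1,\dots,x(\xi_r)=x^r}\ \prod_{s=1}^rm_{\xi_s}\prod_{s=1}^{r-1}\alpha_{\xi_s}T_{y^s}\beta_{\xi_{s+1}}=\nu T_{x^1}T_{y^1}\cdots T_{x^r}h,$$
by (A1) and (A3). So the output has law $P$. It is a bounded-range function of the markers and of independent uniform variables at the sites. By (F3) it has tower tails. ∎

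To prove Proposition 6 we first show that zero labels are frequent. For a proper word $x$, let $\mu_x$ be the law of the labels conditioned on $x$ properly colouring $G(\ell)$.

**Lemma 7.** There are $c_0>0$ and $\epsilon_n\to0$, depending only on $t$, such that:

1. $W(x\cdot y)\ge c_0^2\,W(x)W(y)$ whenever $x\cdot y$ is defined;
2. for every proper word $x$ with $n$ letters, two independent samples from $\mu_x$ have a common zero with probability at least $1-\epsilon_n$.

*Proof.* Consider more generally a *pinned* word: a proper word over any alphabet whose two end labels are fixed at 0. Its interior labels are geometric, conditioned on the word properly colouring $G(\ell)$. Adding a fresh colour at each end realises $\mu_x$ in this way.

By (6), no edge passes over a zero. Hence, given $\ell_i=\ell_j=0$ and all labels outside $(i,j)$, the labels inside have the law of the pinned word $x_i\cdots x_j$.

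For a pinned word with $m$ interior sites,
$$\Pr(\text{all interior labels are }0)\ge(1-t)^m,\qquad\Pr(\text{no interior label is }0)\le t^m.\tag{10}$$

The first bound holds because all-zero labels join only adjacent sites.

For the second, unconditioned labels are all positive with probability $t^m$. On that event, memorylessness gives them the law of $\ell+1$. Adding 1 to every interior label preserves the inequalities (6), so it can only add edges. Thus the unconditioned probability of being proper with no interior zero is at most $t^m$ times the probability of being proper.

It follows that a given site lies in a maximal zero-free run of length at least $s$ with probability at most
$$\theta(s)=\sum_{m\ge s}mt^m.$$

Fix $s$ with $\theta(s)\le1/2$ and an interior site $r$. Either $\Pr(\ell_r=0)\ge1/4$, or some pair $i<r<j$ with $j-i\le s$ has $\Pr(\ell_i=\ell_j=0)\ge1/(4s^2)$. In the second case apply the first bound in (10) between $i$ and $j$. In both cases,
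$$\Pr(\ell_r=0)\ge c_0:=\frac{(1-t)^s}{4s^2}.\tag{11}$$

For part 1, require the label of the shared letter to be zero. The constraints on its two sides then separate, and
$$W(x\cdot y)\ge\frac{W(x)\,\mu_x(\text{last label }0)\;W(y)\,\mu_y(\text{first label }0)}{1-t}\ge c_0^2\,W(x)W(y).$$

For part 2, take $J$ disjoint intervals of $2s+1$ sites, where now $J$ and $s$ are arbitrary. In each interval and each sample, locate the leftmost zero among the first $s$ sites and the rightmost zero among the last $s$ sites. All of these exist except with probability at most $4J\theta(s)$.

Conditioning on their positions places no further condition on the labels between each located pair. So the central labels are conditionally independent, and by (11) each is zero with probability at least $c_0$. The probability of no common zero is therefore at most
$$4J\theta(s)+(1-c_0^2)^J.$$
Choosing first $J$ and then $s$ large makes this arbitrarily small for all large $n$. ∎

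*Proof of Proposition 6.* Constants below may depend on $q$ and $t$, but not on the path.

**The Hilbert spaces.** Choose $n_0$ with $(q+1)t^{n_0}<1$, and put $\sigma(g)=\sup_fQ^{n_0}(f,g)$.

Given $n_0$ letters and their labels, the final state depends on the initial state only through the entries with index below $\min_i\ell_i$. Since $\Pr(\min_i\ell_i\ge j)=t^{n_0j}$,
$$\sum_g\sigma(g)\le q^{n_0}\,\mathbb E(q+1)^{\min_i\ell_i}<\infty.$$

So $\pi=\sum_{j\ge0}(2q)^{-j}\sigma Q^j$ is a finite measure with $\pi\ge\sigma$ and $\pi Q\le2q\pi$. Take $H_a=L^2(\Omega_a,\pi)$.

The operators $Q_{ab}$ are bounded, because $(Q_b\varphi)^2\le Q_b(\varphi^2)$. We have $h\le1$. Also $Q^N(o,g)\le Z_{N-n_0}\sigma(g)$, which gives $\nu\le C\pi$. Thus (9) is a realisation.

Note that a kernel bounded in absolute value by $\kappa\pi(g)$ has Hilbert–Schmidt norm at most $\kappa\pi(\Omega)$.

**The first three bounds in (4).** Write a long path as a word $x=x_0zyz'$, where $z$ and $z'$ each have $n_0$ letters. Put $F=Q_zQ_yQ_{z'}$ and $p=\nu_{x_0}Fh$.

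By (9) and $Z_m\asymp\Lambda^m$, we have $p\asymp W(x)$. Applying Lemma 7(1) twice gives $p\ge c\,W(y)$. By (7) and $Q_{z'}(f,g)\le\pi(g)$,
$$Fh\le W(y),\qquad(\nu_{x_0}F)(g)\le C\,W(y)\,\pi(g).$$
Hence $\|\alpha_x\|$ and $\|\beta_x\|$ are uniformly bounded. Also
$$\alpha_x\beta_{x'}=\frac{P(x\cdot x')}{P(x)P(x')}$$
is uniformly bounded below, by Lemma 7(1).

**The trace norm.** Let $y$ have $m$ letters. For any states $f,f'$,
$$\sum_{g,g'}\big|Q_y(f,g)Q_y(f',g')-Q_y(f,g')Q_y(f',g)\big|\le2\epsilon_mW(y)^2.\tag{12}$$

To see this, expand each product over pairs of label sequences. If both labels vanish at position $r$, then both states there equal $(y_r)$. Swapping the tails after the first common zero, as in the Karlin–McGregor argument, cancels all such pairs. By Lemma 7(2), the remaining pairs have total weight at most $\epsilon_mW(y)^2$ in each product.

Now put $\nu'=\nu_{x_0}Q_z$ and $h'=Q_{z'}h$. Then
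$$p^2D_x=Q_zMQ_{z'},\qquad M=(\nu'Q_yh')\,Q_y-(Q_yh')(\nu'Q_y).$$

Since $\nu'$ has mass at most $\gamma$ and $0\le h'\le1$, (12) gives $\sum_g|M(f,g)|\le C\epsilon_mW(y)^2$. Therefore
$$|(MQ_{z'})(f,g)|\le C\epsilon_mW(y)^2\,\pi(g),\qquad Q_z(f,g)\le\pi(g).$$

The trace norm of a product is at most the product of the Hilbert–Schmidt norms. So $\|D_x\|_1\le C\epsilon_m\to0$, uniformly in $x$. This proves (4) for all large $n$. ∎

## 7. A perfectly mixing chain: proof of Theorem 3

The chain must read its markers from its own output. Since that output contains arbitrarily long stretches $1212\cdots$, we need to split paths with only two or three steps.

**Proposition 8.** For $k=1$ and all large $q$, the Mallows colouring has a 2-splitting realisation.

*Proof.* Here $qt=(1+t)^2$, so $t\le4/q$. Put $\rho=q^{-3/4}$. Let $H_a$ be the $\ell^2$ space on $\Omega_a$ in which a state of height $d$ has weight $\rho^{2d}$. Let $e_a$ be the indicator of the state $(a)$, a unit vector.

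All limits below are as $q\to\infty$, uniformly in the colours. Note that
$$(q+1)\rho^2\to0,\qquad t/\rho\to0.$$

In the natural orthonormal bases, a row of $Q_{ab}$ of height $d$ has at most one nonzero entry of each height $\ell$. That entry is at most $t^\ell\rho^{d-\ell}$. The entry with $d=\ell=0$ is $1-t$. Hence
$$\|Q_{ab}-e_ae_b^*\|_{\mathrm{HS}}^2\le t^2+\sum_{(d,\ell)\ne(0,0)}\big((q+1)\rho^2\big)^d(t/\rho)^{2\ell}\longrightarrow0.$$
So for a path with two or three steps from $a$ to $b$, the corresponding product of these operators is $e_ae_b^*+o(1)$ in trace norm.

Separating the first label according to whether it is zero, and using (7), gives
$$\Lambda Z_N\le Z_{N+1}\le q\,Q^N1((a))+qtZ_N.$$
Thus $h((a))\ge(\Lambda-qt)/q\to1$. Since $0\le h\le1$ and $(q+1)\rho^2\to0$, we get $\|h_a-e_a\|\to0$.

By (8), $\tilde\nu_a=(q/\gamma)\nu_a$ is a probability measure with mass at most $2t^d$ at height $d$. Therefore
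$$\|\tilde\nu_a-e_a^*\|^2\le\Big(2\sum_{d\ge1}t^d\Big)^2+4\sum_{d\ge1}(t/\rho)^{2d}\longrightarrow0.$$

Condition (4) is unaffected by multiplying all the $T_{ab}$ by one positive constant. Multiplying all the $\nu_a$ by one positive constant only rescales $B$. We may therefore check (4) using $Q_{ab}$, $\tilde\nu_a$ and $h_a$.

With these, $\|\alpha_x\|$, $\|\beta_x\|$ and $\alpha_x\beta_y$ tend to 1, and $\|D_x\|_1\to0$. Take $A=B=2$ and $c=1/8$. ∎

Fix such a $q$ and apply Lemma 4 with $n=2$.

**Markers.** Given any proper colouring of ℤ, form the greedy maximal independent set: for $a=1,\dots,q$ in turn, add each site of colour $a$ that has no neighbour already added. Its gaps are 2 or 3, and membership of $i$ is determined by the colours on $[i-q,i+q]$.

Call $i$ a *marker* if $i-q-2$ belongs to this set, and put $L=2q+4$. The colours on $[i-L,i]$ determine whether each of $i-2$, $i$ and $i+2$ is a marker. If $i$ is a marker, they therefore determine both the previous marker and the next one.

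**States.** A state is a triple $(w,\xi,r)$, where:

- $w$ is a path with $L$ steps whose final site is a marker;
- $\xi$ is an atom whose path is the part of $w$ from the previous marker to the end;
- $r\ge0$ is less than the number of steps of $x(\xi)$.

The *colour* of the state is the letter of $w$ lying $r$ places before its end.

**Transitions.** If $r>0$, decrease $r$ by 1.

If $r=0$, let $d\in\{2,3\}$ be the distance to the next marker. Choose an atom $\eta$ with $d$ steps, starting at the last colour of $w$, with probability
$$m_\eta\,\alpha_\xi\beta_\eta.$$
Move to $(w',\eta,d-1)$, where $w'$ consists of the last $L$ steps of $w\cdot x(\eta)$.

These probabilities are nonnegative by (A2). By (A1), (A3) and (5), their sum is $\alpha_\xi\sum_xT_xh=\alpha_\xi h=1$. The chain thus outputs a proper colouring, one letter per step.

**Exact mixing.** Start at $(w,\xi,r)$ at time 0, so that $w$ colours $[r-L,r]$. Put $\tau=L+4$. Being at $(w',\eta,r')$ at time $\tau$ means that $w'$ colours $[r'+4,\tau+r']$ and that the latest atom is $\eta$.

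Write $w'=w''\cdot x(\eta)$. Let $y$ be any path on $[r,r'+4]$ from the last colour of $w$ to the first colour of $w'$. It has at least two steps, since $r\le2$.

The word $w\cdot y\cdot w'$ determines all markers in $[r,\tau+r']$, and both endpoints of this interval are markers. Sum over the intermediate atoms using (A3). The probability of producing $y\cdot w'$ with last atom $\eta$ is then
$$m_\eta\,\alpha_\xi T_yT_{w''}\beta_\eta.$$

Summing over $y$, by (5) and (A1), gives
$$\Pr\big(\text{the state at time }\tau\text{ is }(w',\eta,r')\big)=m_\eta\,\nu T_{w''}\beta_\eta.$$
This does not depend on the initial state. The common law at time $\tau=2q+8$ is therefore stationary.

**The colour process.** From the state $(w,\xi,r)$, the colouring from site $r$ onwards begins with a given path $y$ with probability $\alpha_\xi T_yh$. If $y$ ends at a marker, this follows from (A3) and (A1). Otherwise, extend $y$ to the next marker, whose position is already determined, and sum using (5).

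Summing over the letters before site 4 and using (5) again, the colours from site 4 onwards have law $P$. So the stationary chain has colour process $P$.

**The metric.** Divide the states into finitely many classes according to $(w,r)$. Put distinct classes at distance 1. Within a class all atoms have the same path $x$. Place $(x,0)$ at 0 and $(x,i,\pm)$ at $\pm1/(2i)$ on the real line. This gives a countable compact metric space.

Consecutive states have different colours. They therefore lie in different classes, at distance 1.

For $r>0$ the transition is a continuous deterministic map. For $r=0$ the transition law is continuous in total variation, by (A4) and $\sum_\eta m_\eta\|\beta_\eta\|<\infty$. Hence the chain is Feller. ∎

## 8. What remains open

Theorems 1 and 2 show that whenever a $k$-dependent $q$-colouring exists, there is one with a coding whose tails are at most exponential. I do not know whether the two critical colourings admit tower tails, or whether Theorem 3 holds for every $q\ge5$. The separate conjecture of [HL], that the 1-dependent 4-colouring is unique, is not addressed here.
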